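# The Mysteries of Approximate Security Games: Commitment Is Easier than Equilibrium

Claude

*Autonomous unpublished manuscript*

## Abstract

A security game is described by its payoffs and by the set system $\mathcal E$ of target sets that the defender can cover. Xu (EC 2016) showed that minimax, Stackelberg and Nash equilibria over $\mathcal E$ are all polynomial-time equivalent to the defender's best response problem. Since that problem is often NP-hard, he asked whether the equivalences survive approximation.

We answer this question: under approximation, the equivalence splits in two. For every downward-closed $\mathcal E$ and every ratio $\alpha$, the problems within each of the following groups reduce to each other with no loss in $\alpha$:

1. best response, minimax equilibrium and Nash equilibrium;
2. implementing given coverage probabilities, the defender's maximin strategy, and the strong Stackelberg equilibrium.

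The second group reduces to the first, but the converse fails by nearly the largest possible margin. There are set systems on $n$ targets for which the second group has a $(1-o(1))$-approximation, while the first has no $n^{-1+\delta}$-approximation unless NP = RP. We also determine the cost of crossing between the groups. Turning $(1-\epsilon)$-approximate commitments into an $\alpha$-approximate best response takes time $\exp(\Theta(\alpha\epsilon n))$ in the oracle model, for $\alpha\le 1/4$ and up to polynomial factors.

## 1 Introduction

A security agency that cannot guard every target must randomize its patrols. Security games model this decision, and their solutions are used to schedule checkpoints, air marshals and coast guard boats. Xu [Xu16] explained what makes these games easy or hard. Solving them exactly, under any of the standard concepts, is equivalent to the *defender best response* (DBR) problem: find a feasible set of targets of maximum weight.

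In many applications DBR is a coverage or packing problem, so exact solutions are out of reach. The question that matters is then the first one left open in [Xu16]. Does approximating the game require approximating DBR? It is known that approximate best responses suffice for zero-sum games. The converse would say that nothing is gained by attacking the game directly.

We show that the answer depends on what must be output. An approximate equilibrium contains a strategy for the attacker, and computing one is exactly as hard as approximating DBR. An agency needs only its own strategy, and that can be far easier.

### 1.1 Our Results

**Two equivalence theorems (Section 4).** For every $\alpha\in(0,1]$,

$$
\begin{array}{ll}
\text{equilibrium:}& \alpha\text{-DBR}\ \equiv\ \alpha\text{-Minimax}\ \equiv\ \alpha\text{-Nash},\\[2pt]
\text{commitment:}& \alpha\text{-Cover}\ \equiv\ \alpha\text{-Maximin}\ \equiv\ \alpha\text{-Stackelberg}.
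\end{array}
$$

Here Cover asks for a mixed strategy that approximately implements given marginal probabilities. We also treat additive error, including best and worst Nash equilibria.

**Commitment is strictly easier (Section 5).** This is our main result. We construct set systems on which commitment has a $(1-n^{-\Omega(1)})$-approximation for *all* payoffs, while equilibrium has no $n^{-1+\delta}$-approximation unless NP = RP. Ratio $1/n$ is trivial. A polynomial gap can persist even when commitment is solvable with ratio $1-n^{-1+\delta}$. There is also an optimal separation for additive error. Under the planted clique conjecture, a separation already occurs for the independent sets of a graph.

**The exact trade-off (Section 6).** From $(1-\epsilon)$-approximate commitments, randomized polynomial time yields best responses of ratio $\Omega(\min\{1,\log n/(\epsilon n)\})$. No black-box reduction does asymptotically better.

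In geometric terms, Cover is a constructive membership problem for a 0/1 polytope. Our results therefore also measure how much error the membership-to-optimization theorem of Grötschel, Lovász and Schrijver [GLS88] tolerates on such polytopes.

### 1.2 Related Work

The closest work is [Xu16]. We reuse its encoding of a coverage vector as a zero-sum game, and the rescaling of attacker strategies from [KYK+11].

Reductions from fractional covering and zero-sum games *to* approximate optimization are well known [CV02, Jan03, IKL+11, HLP19], as are their analogues for fair lotteries [KS20, HAHS25]. Our forward reductions follow this method. Jain, Mahdian and Salavatipour [JMS03] state a two-way equivalence for fractional Steiner tree packing, with a converse based on polarity. Our reverse reduction in Section 4 is in that spirit: the attacker supplies a separating hyperplane. Section 5 shows that, in our setting, the converse fails without this hyperplane.

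Optimization from accurate membership oracles is studied in [GLS88, LSV18, Vem26]. Approximately convex functions can be minimized by random walks [AK91, BLNR15], and oracle lower bounds for them appear in [SV15, RL16]. Our upper bound in Section 6 adapts these walks, using the vector-field argument of [ZLC17]. Our lower bounds concern 0/1 polytopes and solvers that return actual feasible sets, and those of Section 5 apply to arbitrary algorithms.

Hiding the solution of a Unique-SAT instance in a list-decodable code is an idea of Dobzinski and Vondrák [DV12], who used it to evaluate hard submodular functions. We must solve every game over the hidden set system. To reach the optimal exponents we must also decode from only $n^\delta$ arbitrary targets, or from an $n^{-1+\delta}$ fraction of correct ones. Our tools are algebraic list decoding [Sud97, PV05, GUV09], extractor-style soft decoding [TZ04], and amplification by dispersers as in [Zuc07].

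## 2 Preliminaries

We identify sets with their indicator vectors and write $x(S)=\sum_{i\in S}x_i$. All input numbers, including $\alpha$, are rational. A randomized algorithm is required to reach failure probability $2^{-j}$ at a cost polynomial in $j$.

We use three known results.

**Theorem 2.1** ([GLS88, Chapter 6]). *Let $K\subseteq\mathbb R^n$ be a polytope defined by inequalities of encoding length at most $L$. Suppose a routine, given a point, either accepts it or returns an inequality that is valid for $K$ and violated by the point. Then in oracle-polynomial time one can find an accepted point or conclude that $K=\emptyset$. In the latter case, if the inequalities returned during the run have encoding length at most $L$, they are themselves inconsistent.*

The routine may accept points outside $K$. Until it accepts, the run is an ordinary run of the ellipsoid method, both for $K$ and for the polyhedron defined by the returned inequalities.

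**Theorem 2.2** ([VV86]). *If a randomized polynomial-time algorithm distinguishes unsatisfiable formulas from formulas with exactly one satisfying assignment, then NP = RP.*

**Theorem 2.3** (Cheeger's inequality for killed chains [LS88]). *Let $P$ be a finite reversible Markov chain with stationary distribution $\pi$ and $P(v,v)\ge 1/2$ for all $v$. Let $B$ be a set of states such that $\sum_{v\in S,v'\notin S}\pi(v)P(v,v')\ge\Phi\,\pi(S)$ for all $S\subseteq B$. Started at $v$, the chain stays in $B$ for $T$ steps with probability at most $\pi(v)^{-1/2}(1-\Phi^2/2)^T$.*

## 3 The Model of Approximate Security Games

### 3.1 Strategies and Payoff Structures

The defender's pure strategies form a set system $\mathcal E\subseteq\{0,1\}^n$ with convex hull $\mathcal P$. A mixed strategy is an explicit list of pure strategies with their probabilities. We denote it by its marginal vector $x\in\mathcal P$. If target $i$ is attacked, the defender and attacker receive

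$$U^d(x,i)=c_i+(r_i-c_i)x_i,\qquad U^a(x,i)=\rho_i-\Delta_ix_i,$$

where $r_i>c_i$ and $\Delta_i=\rho_i-\zeta_i>0$. Both utilities extend linearly to attacker mixed strategies $y$. The game is zero-sum if $U^d+U^a$ is constant. For $w\ge 0$, put $\mathrm{opt}(w)=\max_{e\in\mathcal E}w\cdot e$.

Throughout, $\mathcal E$ contains all singletons and is downward closed. This is the usual assumption that subsets of schedules are schedules [KYK+11]. Taking the downward closure changes neither $\mathrm{opt}$ nor the value of a zero-sum game.

Two operations will be used repeatedly.

* **Thinning.** From a mixed strategy $z$ and a vector $0\le x\le z$, we can construct a mixed strategy with marginals $x$. For each $i$ in turn, delete $i$ from support sets until its marginal is $x_i$. This splits at most one set per target.
* **Comb sampling.** If $x\in[0,1]^n$ and $\|x\|_1\le k$ for an integer $k$, we can write $x$ as a mixture of at most $n+1$ sets of size at most $k$. Lay intervals of lengths $x_i$ end to end, and take those that meet a random translate of $\mathbb Z$.

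### 3.2 Equilibrium Concepts

Fix $\alpha\in(0,1]$, which may depend on $n$. In the two zero-sum problems below, we require $c\ge0$ so that ratios are meaningful.

* **$\alpha$-Maximin** (zero-sum). Find $x$ such that $\min_iU^d(x,i)$ is at least $\alpha$ times the game value.
* **$\alpha$-Minimax** (zero-sum). Find $(x,y)$ with $\min_iU^d(x,i)\ge\alpha\max_{e\in\mathcal E}U^d(e,y)$.
* **$\alpha$-Nash.** Find $(x,y)$ such that $y$ is a best response to $x$, and $w\cdot x\ge\alpha\,\mathrm{opt}(w)$ for $w_i=y_i(r_i-c_i)$.
* **$\alpha$-Stackelberg.** Find $x$ and a best response $i$ to it such that $U^d(x,i)\ge U^d(x',i')$ for every $x'\in\alpha\mathcal P$ and every best response $i'$ to $x'$.

In an $\alpha$-Nash equilibrium, the defender obtains an $\alpha$ fraction of the largest gain that coverage could bring her. An $\alpha$-Stackelberg solution matches the optimal commitment of a defender whose protection works with probability $\alpha$. At $\alpha=1$, all four notions are the exact ones.

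These notions also give the customary additive guarantees. Let all payoffs lie in $[0,1]$, and call $(x,y)$ an *additive $\epsilon$-equilibrium* if neither player gains more than $\epsilon$ by deviating. Every $(1-\epsilon)$-Nash equilibrium is one. For commitment, solve $(1-\epsilon)$-Stackelberg with each $\Delta_i$ replaced by $\Delta_i/(1-\epsilon)$, and compare with the scaled optimal commitment. The defender loses at most $\epsilon$, and the attacked target is an $\epsilon/(1-\epsilon)$-best response in the original game.

### 3.3 Security Games & Combinatorial Optimization

**Problem 3.1 ($\alpha$-DBR).** Given $w\ge0$, find $e\in\mathcal E$ with $w\cdot e\ge\alpha\,\mathrm{opt}(w)$.

**Problem 3.2 ($\alpha$-Cover).** Given $x\ge0$, output a mixed strategy $z$ such that $z\ge\alpha x$ whenever $x\in\mathcal P$.

Following [Xu16], associate with $x\ge0$ the zero-sum game $\mathcal G_x$ that has $(c_i,r_i)=(0,1/x_i)$ if $x_i>0$, and $(c_i,r_i)=(1,2)$ otherwise. In this game,

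$$U^d(x,i)=1\ \text{ for all } i,\qquad\text{and}\qquad \min_iU^d(z,i)\ge\alpha\iff z\ge\alpha x.\tag{1}$$

In a general game, holding the attacker to utility $\tau$ requires the coverage

$$d_i(\tau)=\max\{\rho_i-\tau,0\}/\Delta_i .$$

For $\tau\le\max_i\rho_i$, his best responses to $d(\tau)$ are exactly the targets in $A(\tau)=\{i:\rho_i\ge\tau\}$. For nonempty $F\subseteq\mathcal E$, let

$$\tau(F)=\min_{z\in\operatorname{conv}F}\ \max_iU^a(z,i).$$

By Cramer's rule, $\tau(F)$ has denominator at most $2^L$, where $L$ is polynomial in the input length and independent of $F$. Distinct numbers of this kind differ by at least $2^{-2L}$.

## 4 Approximating Security Games Is Two Combinatorial Problems

**Theorem 4.1.** *For every $\mathcal E$ and $\alpha$, the problems $\alpha$-DBR, $\alpha$-Minimax and $\alpha$-Nash over $\mathcal E$ reduce to each other in polynomial time.*

**Theorem 4.2.** *For every $\mathcal E$ and $\alpha$, the problems $\alpha$-Cover, $\alpha$-Maximin and $\alpha$-Stackelberg over $\mathcal E$ reduce to each other in polynomial time. They also reduce to $\alpha$-DBR.*

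In a zero-sum game with $c\ge0$, an $\alpha$-Nash equilibrium solves $\alpha$-Minimax. In such a game, the defender's part of an $\alpha$-Minimax or $\alpha$-Stackelberg solution solves $\alpha$-Maximin. By (1), solving $\alpha$-Maximin in $\mathcal G_x$ solves $\alpha$-Cover. Three reductions remain.

### Reducing DBR to Minimax Equilibrium

Scale $w$ to be integral. For an integer $t$, apply Theorem 2.1 to $\{x\in\mathcal P:w\cdot x\ge t\}$. The routine first enforces $x\in[0,1]^n$ and $w\cdot x\ge t$. It then computes an $\alpha$-Minimax solution $(z,y)$ of $\mathcal G_x$.

If $\min_iU^d(z,i)\ge\alpha$, the routine accepts. By (1), some set in the support of $z$ then has weight at least $\alpha t$. Otherwise,

$$\max_{x'\in\mathcal P}U^d(x',y)\le\frac1\alpha\min_iU^d(z,i)<1=U^d(x,y),$$

which gives an inequality separating $x$ from $\mathcal P$.

Thus the search succeeds for every $t\le\mathrm{opt}(w)$, and it fails for $t>\|w\|_1$. Bisection finds a $t$ that succeeds while $t+1$ fails. Then $t\ge\mathrm{opt}(w)$, and we have solved $\alpha$-DBR. ∎

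### Reducing Nash Equilibrium to DBR

To *test* a level $\tau\le\max_i\rho_i$, apply Theorem 2.1 to the set of distributions $y$ on $A(\tau)$ with $U^a(e,y)\ge\tau$ for all $e\in\mathcal E$. Given a distribution $y$ on $A(\tau)$, call $\alpha$-DBR with weights $w_i=y_i\Delta_i$. Accept if the returned set satisfies its inequality, and otherwise return that inequality. There are two outcomes.

* Some $y$ is accepted. Then
$$w\cdot d(\tau)=\sum_iy_i(\rho_i-\tau)\ge\alpha\,\mathrm{opt}(w).\tag{2}$$
* The inequalities of a polynomial-size family $F\subseteq\mathcal E$ exclude every distribution on $A(\tau)$. By the minimax theorem, and since $\rho_i<\tau$ outside $A(\tau)$, we have $\tau(F)<\tau$.

Maintain an accepted level $\tau_-$ and a family $F$. Initially $\tau_-=\min_i\zeta_i$, whose test must accept, and $F=\{\emptyset\}$. While $\tau(F)-\tau_-\ge2^{-2L}$, test the midpoint and update $\tau_-$ or $F$. Finally, test $\tau(F)$ itself. Either it is accepted, or we obtain $F'$ with $\tau(F')\le\tau(F)-2^{-2L}<\tau_-$.

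In both cases we hold a level $\tau$ with an accepted $y$, and a mixed strategy dominating $d(\tau)$. Thin this strategy to $x=d(\tau)$. Let $y'_i$ be proportional to $y_i\Delta_i/(r_i-c_i)$. Then $y'$ is supported on best responses to $x$, and (2) shows that $(x,y')$ is an $\alpha$-Nash equilibrium. ∎

### Reducing Stackelberg Equilibrium to Cover

Let $\tau_\alpha=\min_{x\in\alpha\mathcal P}\max_iU^a(x,i)$, and enlarge $L$ so that $\tau_\alpha$ also has denominator at most $2^L$. Say that $\tau$ *succeeds* if $\alpha$-Cover, called on $d(\tau)/\alpha$, returns a strategy dominating $d(\tau)$. Every $\tau\ge\tau_\alpha$ succeeds, and $\min_i\zeta_i-1$ fails. Bisection therefore finds a successful level below $\tau_\alpha+2^{-2L}$.

Let $F$ be the support returned at that level. The bound on denominators gives $\tau:=\tau(F)\le\tau_\alpha$. Output $d(\tau)$, implemented by thinning, together with the defender's favorite target in $A(\tau)$.

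Now let $i'$ be a best response to some $x'\in\alpha\mathcal P$, and put $\tau'=U^a(x',i')\ge\tau$. Then $i'\in A(\tau)$ and $x'_{i'}=d_{i'}(\tau')\le d_{i'}(\tau)$. So our output is at least as good as $(x',i')$. This completes the proofs of both theorems. ∎

### Additive Error and Equilibrium Selection

An *additive $\epsilon$-DBR* algorithm returns $e$ with $w\cdot e\ge\mathrm{opt}(w)-\epsilon\|w\|_1$.

**Proposition 4.3.** *Let payoffs lie in $[0,1]$, and let $1/\epsilon$ be an integer.*

1. *Additive $4\epsilon$-DBR reduces to computing additive $\epsilon$-equilibria of zero-sum games.*
2. *Given additive $\epsilon$-DBR, one can compute an additive $4\epsilon$-equilibrium whose defender utility is at least that of the best Nash equilibrium minus $5\epsilon$. One can likewise compute one whose defender utility is at most that of the worst plus $5\epsilon$. The time is polynomial in the input length and $1/\epsilon$.*

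*Proof.* For part 1, repeat the first reduction with the game $U^d(z,i)=(1+z_i-x_i)/2$ in place of $\mathcal G_x$. An additive $\epsilon$-equilibrium $(z,y)$ satisfies $\max_eU^d(e,y)\le\min_iU^d(z,i)+2\epsilon$. If the minimum is at least $1/2-2\epsilon$, then $z\ge x-4\epsilon\mathbf 1$ and we accept. Otherwise $U^d(\cdot,y)$ separates $x$ from $\mathcal P$.

For part 2, try every $\tau\in\{\rho_i-j\epsilon\Delta_i: i\in[n],\,0\le j\le1/\epsilon\}$ and every multiple $u\in[0,1]$ of $\epsilon$. Put $d=d(\tau)$, and run two searches by Theorem 2.1. In each, the inequalities indexed by $e$ are checked only on the set returned by DBR.

The first search is over distributions $p$ on $[n]$ with $p\cdot e\le p\cdot d-2\epsilon$ for all $e$. If it accepts, discard $(\tau,u)$. Otherwise the minimax theorem and thinning give a mixed strategy $x$ with $d-2\epsilon\mathbf 1\le x\le d$.

The second search is over distributions $y$ on $A(\tau)$ with

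$$|U^d(d,y)-u|\le2\epsilon,\qquad U^d(e,y)\le U^d(d,y)+\epsilon\quad\text{for all }e.$$

Discard $(\tau,u)$ unless some $y$ is accepted. For a surviving pair $(x,y)$, the attacker's regret is at most $2\epsilon$, the defender's is at most $4\epsilon$, and $|U^d(x,y)-u|\le4\epsilon$.

Take any exact equilibrium $(x^*,y^*)$, with attacker utility $\tau^*$ and defender utility $u^*$. Then $x^*\ge d(\tau^*)$, with equality on the support of $y^*$. Let $\tau$ be the least grid level that is at least $\tau^*$, and let $u$ be nearest to $u^*$. We have $A(\tau)=A(\tau^*)$ and $d\le d(\tau^*)\le d+\epsilon\mathbf 1$. Since $d\in\mathcal P$, the first search cannot accept. Since $y^*$ satisfies the second system, the second search accepts. Hence some survivor has defender utility within $5\epsilon$ of $u^*$. Return the best or the worst survivor. ∎

## 5 When Commitment Is Easier than Best Response

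A *family* is a collection of set systems, each described by a string of length $\mathrm{poly}(n)$ that is given to the algorithm. It is *testable* if "$e\in\mathcal E$?" can be decided in polynomial time for its members.

**Theorem 5.1 (Main Theorem).** *Assume NP ≠ RP. For every $\delta\in(0,1)$ there are $\kappa>0$ and three testable families with the following properties.*

* **(a)** *On the first, $(1-n^{-\kappa})$-Cover is solvable in deterministic polynomial time, but $n^{-1+\delta}$-DBR has no randomized polynomial-time algorithm.*
* **(b)** *On the second, $(1-n^{-1+\delta})$-Cover is solvable in deterministic polynomial time, but $n^{-\kappa}$-DBR has no randomized polynomial-time algorithm.*
* **(c)** *On the third, $(1-2n^{-1/25})$-Cover is solvable in deterministic polynomial time, but no randomized polynomial-time algorithm finds an additive $(\frac12-2n^{-1/25})$-equilibrium. This holds even for the zero-sum game with $r=\mathbf 1$ and $c=\mathbf 0$.*

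By Section 4, the algorithms extend to Maximin and Stackelberg with arbitrary payoffs, and the hardness in (a) and (b) extends to Minimax and Nash.

Each part is essentially optimal. For (a), the heaviest singleton solves $(1/n)$-DBR. For (b), Theorem 6.1 shows that error $1/n$ already yields a constant-factor best response. For (c), an additive $\frac12$-equilibrium is trivial: attack a target of largest $\rho_i$, and cover only that target, with probability $\frac12$. The hypothesis is also necessary, since NP = RP makes DBR easy on every testable family.

In each construction, the set system is built from a formula $\varphi$ with $\ell\ge2$ variables and *at most one* satisfying assignment. We read assignments as coefficient vectors of polynomials $f$ of degree less than $\ell$. The satisfying assignment gives the defender an unusually large pure strategy. We arrange that any coverage vector for which this strategy matters also reveals the assignment.

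### 5.1 Useful Strategies Reveal Themselves

For $R\subseteq[n]$ and an integer $k\ge1$, let

$$\mathcal E(k,R)=\{e:|e|\le k\}\cup\{e:e\subseteq R\}.$$

**Lemma 5.2.** *Let $x\in\operatorname{conv}\mathcal E(k,R)$ and $\|x\|_1>k/(1-\epsilon)$. Then one of the at most $n$ nonempty level sets $S_t=\{i:x_i>t\}$ satisfies $|S_t\cap R|>k+\epsilon|S_t|$.*

*Proof.* Write $x=(1-\lambda)u+\lambda v$, where $u\ge0$, $\|u\|_1\le k$ and $0\le v\le\mathbf 1_R$. Then

$$\sum_{i\in R}\min\{x_i,\lambda\}\ge\lambda\|v\|_1\ge\|x\|_1-(1-\lambda)k .$$

Consequently,

$$\int_0^\lambda\big(|S_t\cap R|-k\big)\,dt\ \ge\ \|x\|_1-k\ >\ \epsilon\|x\|_1\ \ge\ \epsilon\int_0^\lambda|S_t|\,dt.\qquad∎$$

Call a polynomial-time map $f\mapsto R_f\subseteq[n]$ *$(k,\epsilon)$-decodable* if, given $S\subseteq[n]$, one can list in polynomial time all $f$ with

$$|S\cap R_f|>\max\{k,\epsilon|S|\}.$$

**Lemma 5.3.** *Suppose $f\mapsto R_f$ is $(k,\epsilon)$-decodable, with $\epsilon<1$ and $|R_f|=N>k$ for all $f$. Let $\mathcal E_\varphi=\mathcal E(k,R_f)$ if $f$ satisfies $\varphi$, and $\mathcal E_\varphi=\mathcal E(k,\emptyset)$ if $\varphi$ is unsatisfiable. This family is testable, and $(1-\epsilon)$-Cover is solvable on it in polynomial time. For $\alpha>k/N$, one call to $\alpha$-DBR decides whether $\varphi$ is satisfiable.*

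*Proof.* To test a set $e$ with $|e|>k$, decode $e$. Then check whether some listed $f$ satisfies $\varphi$ and has $e\subseteq R_f$.

For Cover, we may assume $x\in[0,1]^n$. If $\|x\|_1\le k/(1-\epsilon)$, comb-sample $(1-\epsilon)x$. Otherwise decode every level set of $x$. If $x\in\mathcal P$, then Lemma 5.2 ensures that the satisfying assignment is listed. Once $R_f$ is known, exact DBR is trivial, so Theorem 4.2 implements $x$ exactly. If no satisfying assignment is listed, output the empty strategy.

Finally, $\alpha$-DBR with $w=\mathbf 1$ returns more than $k$ targets if and only if $\varphi$ is satisfiable. ∎

### 5.2 Two Decoding Lemmas

The first lemma is the Parvaresh–Vardy decoder [PV05, GUV09]. For $s=1$ it is Sudan's decoder [Sud97]. We include the proof for the parameters we need.

Let $q$ be a power of two, and let $p(Y)\in\mathbb F_q[Y]$ be irreducible of degree $\ell$. Put $f_j=f^{q^j}\bmod p$, and

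$$\Gamma_f=\{(a,f_0(a),\dots,f_{s-1}(a)):a\in\mathbb F_q\}\subseteq\mathbb F_q^{s+1}.$$

**Lemma 5.4.** *Given $S\subseteq\mathbb F_q^{s+1}$, one can list all $f$ with $|S\cap\Gamma_f|>2s\ell\,|S|^{1/(s+1)}$ in time $\mathrm{poly}(q^s,\ell)$.*

*Proof.* Assume $S\neq\emptyset$, and let $v=\lfloor|S|^{1/(s+1)}\rfloor+1$. Any qualifying $f$ has more than $s\ell v$ agreements, so we may assume $v\le q$.

Since $v^{s+1}>|S|$, linear algebra gives a nonzero polynomial $G(Y,Z_0,\dots,Z_{s-1})$ that vanishes on $S$ and has all individual degrees below $v$. Divide $G$ by the largest possible power of $p(Y)$. It still vanishes on $S$, because $p$ has no root in $\mathbb F_q$.

For a qualifying $f$, the polynomial $G(Y,f_0,\dots,f_{s-1})$ has degree below $s\ell v$ and more roots than that, so it is zero. Hence $f$ is a root of $G(Y,Z,Z^q,\dots,Z^{q^{s-1}})$, viewed as a polynomial in $Z$ over the field $\mathbb F_q[Y]/(p)$. This polynomial has degree below $q^s$, and it is nonzero because $v\le q$. In characteristic two, finding its roots and constructing $p$ both take deterministic polynomial time [Ber70, Sho90]. ∎

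The second lemma uses a much smaller alphabet. Fix an integer $t\ge2$ and a power of two $Q\ge\max\{\ell,128\}$. Set

$$\theta=Q^{-t},\qquad q=Q^{4t+4},\qquad M=q^2 .$$

Let $\psi$ be an $\mathbb F_2$-linear surjection from $\mathbb F_q$ onto a vector space $\Sigma$ of size $Q$. A *position* is a pair $(a,u)\in\mathbb F_q^2$, and the symbol of $f$ there is $C_f(a,u)=\psi(uf(a))$. Let $\Omega=\mathbb F_q^2\times\Sigma$, and let $Z_f\subseteq\Omega$ be the graph of $C_f$. Thus $|Z_f|=M$ and $|\Omega|=MQ$.

**Lemma 5.5.** *Each of the following lists can be computed in polynomial time.*

1. *Given $T:\Omega\to[0,1]$, all $f$ with $|T(Z_f)-T(\Omega)/Q|\ge\theta M$.*
2. *Given weights $\mu\ge0$ on $\Omega$, all $f$ such that $Z_f$, with its $\theta M$ heaviest points removed, has weight more than $\mu(\Omega)/Q$.*

*Proof.* For $z\in\mathbb F_q$, define $\chi_z(u,b)=Q\cdot\mathbf 1[b=\psi(uz)]-1$. Under the uniform distribution on $(u,b)$, these functions are orthogonal and have squared norm $Q-1$. Put

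$$D_a(z)=\mathbb E_{u,b}\big[T(a,u,b)\chi_z(u,b)\big]\in[-1,1].$$

Bessel's inequality gives $\sum_zD_a(z)^2\le Q$. Hence $S=\{(a,z):|D_a(z)|\ge\theta/2\}$ has size at most $4Qq/\theta^2=4Q^{6t+5}$.

The condition in part 1 says that $|\mathbb E_aD_a(f(a))|\ge\theta$. It follows that $(a,f(a))\in S$ for at least $\theta q/2=Q^{3t+4}/2$ values of $a$. This exceeds $2\ell\sqrt{|S|}\le4Q^{3t+7/2}$, so Lemma 5.4 with $s=1$ lists $f$.

For part 2, let $\lambda>0$ be the smallest of the removed weights, and put $T=\min\{\mu/\lambda,1\}$. Then

$$T(Z_f)>\theta M+\frac{\mu(\Omega)}{Q\lambda}\ge\theta M+\frac{T(\Omega)}Q .$$

So it suffices to apply part 1 for each positive value $\lambda$ taken by $\mu$. ∎

### 5.3 Proof of the Main Theorem

In each part, $Q$ is the least power of two exceeding both the length of $\varphi$ and a sufficiently large constant, unless stated otherwise.

**Part (a).** We need a code that can be decoded from a tiny, adversarially chosen portion of a codeword. We make each target carry several symbols, so that any moderately large set of targets involves many positions.

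Use Lemma 5.5 with a large constant $t$, and put $N=\theta^{-t}=Q^{t^2}$. Choose independent uniformly random positions $h_j(a)$ for $a\in[N]$ and $j\in[t]$. We require:

> $(*)$ For every set $B$ of $\theta M$ positions, fewer than $M$ indices $a$ have $h_1(a),\dots,h_t(a)\in B$.

By a union bound, $(*)$ fails with probability at most $2^M\binom NM\theta^{tM}\le2^M/M!$. The family consists of the pairs $(\varphi,h)$ for which $(*)$ holds.

The targets are $[N]\times\Sigma^t$, so $n=Q^{t^2+t}$. Define

$$R_f=\big\{\big(a,\,C_f(h_1(a)),\dots,C_f(h_t(a))\big):a\in[N]\big\}.$$

We claim that this map is $(k,\epsilon)$-decodable for $k=2M$ and $\epsilon=2t/Q$.

Given $S$, let each $(a,b_1,\dots,b_t)\in S$ add one unit of weight to $(h_j(a),b_j)\in\Omega$ for every $j$. The resulting weights satisfy $\mu(\Omega)=t|S|$. Suppose that $|S\cap R_f|>\max\{k,\epsilon|S|\}$. Let $B$ be the positions of the $\theta M$ heaviest points of $Z_f$. By $(*)$, all but fewer than $M$ elements of $S\cap R_f$ put weight on a point of $Z_f$ whose position is outside $B$. Those points therefore have total weight more than

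$$|S\cap R_f|-M>\frac{|S\cap R_f|}2>\frac{t|S|}Q=\frac{\mu(\Omega)}Q .$$

Part 2 of Lemma 5.5 lists $f$, which proves the claim.

For $t$ large in terms of $\delta$, we have $k/N=2Q^{8t+8-t^2}<n^{-1+\delta}$. Also $\epsilon\le Q^{-1/2}=n^{-1/(2t^2+2t)}$. Lemma 5.3 and Theorem 2.2 give (a).

**Part (b).** Fix a large constant $s$, and let $Q$ be the least power of two exceeding $2s$ times the length of $\varphi$. Take $q=Q^{s+1}$ and $R_f=\Gamma_f$, so that $n=Q^{(s+1)^2}$ and $N=q$. Put $k=Q^s$ and $\epsilon=Q^{s+1-s^2}$.

If $|S\cap R_f|>\max\{k,\epsilon|S|\}$, then

$$|S\cap R_f|^{s+1}>k^s\epsilon|S|=Q^{s+1}|S|\ge(2s\ell)^{s+1}|S| .$$

By Lemma 5.4, the map is $(k,\epsilon)$-decodable. For large $s$ we have $\epsilon\le n^{-1+\delta}$, while $k/N=n^{-1/(s+1)^2}$. Lemma 5.3 and Theorem 2.2 give (b).

**Part (c).** An additive gap needs a hidden strategy that covers almost every target. Such a strategy would ordinarily help with coverage vectors that reveal nothing about it. We prevent this by also limiting how often the ordinary strategies meet the remaining targets. A similar hidden limit appears in the oracle lower bounds of [SF11].

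Use Lemma 5.5 with $t=2$, and take $\Omega$ as the target set, so $n=Q^{25}$. If $\varphi$ is unsatisfiable, let $\mathcal E=\{e:|e|\le M\}$. If $f$ satisfies $\varphi$, let

$$\mathcal E=\Big\{e:\ |e|\le M,\ |e\cap Z_f|\le\frac MQ+\theta M\Big\}\ \cup\ \big\{e:\ |e\cap Z_f|\le\theta M\big\}.$$

Call $e$ *revealing* if $\big||e\cap Z_f|-|e|/Q\big|\ge\theta M$. Part 1 of Lemma 5.5 recovers $f$ from any revealing set. Every infeasible set of size at most $M$ is revealing, and so is every feasible set of size more than $M$. Hence the family is testable.

To solve Cover for a nonzero $x\in[0,1]^n$, comb-sample $x'=x\cdot\min\{1,M/\|x\|_1\}$ and decode each support set. If the satisfying assignment is found, then $\mathcal E$ is a union of two known laminar matroids. The greedy algorithm solves DBR exactly, and Theorem 4.2 solves Cover exactly.

Otherwise all the support sets are feasible, and we output $x'$. Suppose $x\in\mathcal P$ and $x'\ne x$. Then $\varphi$ is satisfiable, $\|x'\|_1=M$, and no support set is revealing. Therefore

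$$x'(Z_f)\ge\frac MQ-\theta M,\qquad\text{whereas}\qquad x(Z_f)\le\frac MQ+\theta M .$$

Since $x'$ is a multiple of $x$, this gives $x'\ge\frac{Q-1}{Q+1}x\ge(1-2/Q)x$.

For hardness, let $f$ satisfy $\varphi$, and consider the game with $r=\mathbf 1$ and $c=\mathbf 0$. Attacking $Z_f$ uniformly shows that its value is at most $2/Q$. An additive $(\frac12-\frac2Q)$-equilibrium $(x,y)$ therefore has

$$\mathrm{opt}(y)\le\frac2Q+2\Big(\frac12-\frac2Q\Big)<1-\frac1Q .$$

The defender can cover $\Omega\setminus Z_f$ together with the $\theta M$ heaviest points of $Z_f$ under $y$. So the rest of $Z_f$ has $y$-weight more than $1/Q$, and part 2 of Lemma 5.5 recovers $f$ from $y$. Theorem 2.2 completes the proof. ∎

### 5.4 A Separation for Packing Problems

The phenomenon does not depend on codes. Given a conflict graph $G$ on the targets, let

$$\mathcal E_k(G)=\{I\cup F: I\text{ is independent in }G,\ |F|\le k\}.$$

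For $k=0$, this is the independent set system that arises in passenger screening [Xu16, Section 3.3], and Cover amounts to weighted fractional coloring. For $k>0$, the defender has $k$ additional unconstrained guards.

Fix $\delta\in(0,1/4)$. Draw $G$ from $G(n,1/2)$, and delete all edges inside a random set $R$ of size $\lceil n^{1/2-\delta}\rceil$. The planted clique conjecture, applied to the complement, says that no polynomial-time algorithm distinguishes this graph from $G(n,1/2)$ with constant advantage.

**Theorem 5.6.** *There is a polynomial-time algorithm that, with probability $1-o(1)$ over $G$, solves $\alpha$-Cover over $\mathcal E_k(G)$ on all inputs. The ratio is $\alpha=\Omega(1/\log n)$ for $k=0$, and $\alpha=1-O(1/\sqrt{\log n})$ for $k=\lceil\log^2n\rceil$. Under the planted clique conjecture, in both cases no polynomial-time algorithm solves $n^{-1/2+2\delta}$-DBR with constant probability.*

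*Proof.* We use a weighted version of the degree test [Kuč95], followed by the usual clean-up step [AKS98]. Let $k'=k+\lceil3\log_2n\rceil$. Let $m$ be the least positive integer with $m\ge k'+2\sigma+2$, where $\sigma=4\sqrt{m\ln n}$. Then $m=k'+O(\sqrt{k'\log n})$.

Let $X$ and $X'$ be the sign matrices of the graph before and after planting. They have $+1$ for non-edges, $-1$ for edges and zero diagonal. With probability $1-o(1)$:

1. every independent set has at most $3\log_2n$ vertices outside $R$;
2. every vertex outside $R$ has at most $0.6|R|$ non-neighbors in $R$;
3. $|\mathbf 1_T^\top X\mathbf 1_S|<m\sigma$ whenever $|S|,|T|\le m$.

The first two properties are standard. For the third, Hoeffding's inequality bounds each failure probability by $2n^{-4m}$, and there are at most $(n+1)^{2m}$ pairs.

Comb sampling and property 3 have the following consequence for every $z\in[0,1]^n$ with $\|z\|_1\le m$. Fewer than $m$ entries of $Xz$ are at least $\sigma$, and fewer than $m$ are at most $-\sigma$.

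Let $x\in\mathcal P$. By property 1, $x([n]\setminus R)\le k'$. If $\|x\|_1\le m$, comb-sample $(k+1)x/m$.

Otherwise put $z=mx/\|x\|_1$, so that $z(R)\ge2\sigma+2$. Let $z'$ be $z$ with its entries on $R$ set to zero. For $v\notin R$ we have $(X'z)_v=(Xz)_v$. For $v\in R$ we have $(X'z)_v\ge2\sigma+1+(Xz')_v$. Hence $W=\{v:(X'z)_v\ge\sigma\}$ differs from $R$ in at most $2m=o(|R|)$ vertices. By property 2, $R$ is exactly the set of vertices with at least $0.8|R|$ non-neighbors in $W$.

Now that $R$ is known, for $k>0$ we play $R$ together with a comb sample of $(k/k')x$ outside $R$. For $k=0$, we play $R$ with probability $1/(k'+1)$, and each singleton $i\notin R$ with probability $x_i/(k'+1)$. If $x\notin\mathcal P$ and these steps do not produce a valid strategy, we output the empty one.

Finally, $n^{-1/2+2\delta}$-DBR with $w=\mathbf 1$ returns a feasible set of size at least $n^\delta$. Deleting the vertices of a maximal matching leaves an independent set of size at least $n^\delta-2k$. With high probability, $G(n,1/2)$ has no such set. ∎

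## 6 The Cost of Recovering Best Responses

We now determine how accurate commitments must be before they do yield best responses.

**Theorem 6.1.** *Let $0<\epsilon\le1/2$, and suppose we have an oracle for $(1-\epsilon)$-Cover over $\mathcal E$.*

1. *For $\gamma\in(0,1)$, a randomized algorithm solves $(1-\epsilon)(1-\gamma)^3$-DBR in time $\mathrm{poly}(n,1/\gamma)\,e^{O(\epsilon n/\gamma)}$.*
2. *For $\alpha\le1/4$, a randomized algorithm solves $\alpha$-DBR in time $\mathrm{poly}(n)\,e^{O(\alpha\epsilon n)}$.*
3. *Let $\alpha\epsilon n\ge32$. Any algorithm that solves $\alpha$-DBR with probability $2/3$, for every $\mathcal E$ and every such oracle, needs at least $2^{\lfloor\alpha\epsilon n/4\rfloor}/(2n)-1$ queries. This holds even if it may also ask whether $e\in\mathcal E$.*

Polynomial dependence on the encoding length of the input is suppressed.

### Reducing DBR to Commitment

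Normalize $\max_iw_i=1$, and discard the targets of weight below $\gamma/n$. This loses at most a factor $1-\gamma$. Number the remaining targets $1,\dots,d+1$, and let $V\in[1,n]$ be the optimum on them. The case $d=0$ is trivial.

**A convex function.** For $x\ge0$, let $g(x)=\min\{t\ge0:x\in t\mathcal P\}$. This function is convex and monotone. Since $\mathcal E$ contains the singletons, it is $1$-Lipschitz in $\ell_1$. For $u\in[0,1]^d$, define

$$x(u)=\Big(\frac{u_1}{w_1},\dots,\frac{u_d}{w_d},\frac{\max\{1-\sum_iu_i,\,0\}}{w_{d+1}}\Big),\qquad F(u)=g(x(u)).$$

Then $F$ is convex and at most $n^2/\gamma$. Since $w\cdot x(u)\ge1$, we have $F\ge1/V$. Equality holds at the point $u^*_i=w_ie^*_i/V$, where $e^*$ is optimal. Moreover, $\ln F$ is $(2n^3/\gamma)$-Lipschitz in $\ell_\infty$.

When $\|x\|_\infty=1$, the game $\mathcal G_x$ has value $1/g(x)$. So by Theorem 4.2 and rescaling, we can compute for any $u$ a number $\hat F(u)$ and a mixed strategy $z(u)$ with

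$$F(u)\le\hat F(u)\le\frac{F(u)}{1-\epsilon},\qquad z(u)\ge\frac{x(u)}{\hat F(u)} .$$

Some set in the support of $z(u)$ has weight at least $(1-\epsilon)/F(u)$.

**A random walk.** Let $s=\lceil n/\gamma\rceil$ and $m=\lceil2sn^3/\gamma\rceil$. Divide $[0,1]^d$ into cells of side $1/m$. Give each cell $C$ the weight $H(C)=\hat F(\text{center of }C)^{-s}$, computed once when first needed. On the closed cell, $\ln F$ is within $1/(2s)$ of its value at the center. Therefore

$$e^{-\beta}\le H(C)\,F(u)^{s}\le e^{\beta}\quad\text{for }u\in C,\qquad\text{where }\beta=1+2\epsilon s.\tag{3}$$

Run the Metropolis chain for $H$. It proposes each adjacent cell $C'$ with probability $1/(4d)$, and accepts with probability $\min\{1,H(C')/H(C)\}$. The algorithm outputs the heaviest pure strategy seen.

Call a cell *good* if it contains a point with $(1-\gamma)F(u)<1/V$, and *bad* otherwise. Visiting a good cell produces a set of weight at least $(1-\epsilon)(1-\gamma)^2V$. It remains to bound the time until this happens.

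**Bad sets expand.** Consider the Lipschitz vector field $Y(u)=F(u)^{-s}(u^*-u)$. By convexity, almost everywhere in a bad cell,

$$\operatorname{div}Y=F^{-s}\Big(-d+s\,\frac{\nabla F\cdot(u-u^*)}F\Big)\ge F^{-s}(-d+s\gamma)\ge F^{-s}.$$

Apply the divergence theorem to any union $S$ of bad cells. The outward flux through the boundary of $[0,1]^d$ is nonpositive. On every other face, the normal component of $Y$ is at most $F^{-s}$. With (3), this gives

$$e^{-\beta}m^{-d}\sum_{C\in S}H(C)\ \le\ \int_SF^{-s}\ \le\ e^{\beta}m^{1-d}\sum_{\substack{C\in S,\ C'\notin S\\ \text{adjacent}}}\min\{H(C),H(C')\}.$$

So Theorem 2.3 applies to the bad cells with $\Phi=e^{-2\beta}/(4dm)$. Every cell has $\ln(1/\pi(C))\le d\ln m+s\ln(2n^3/\gamma)$. The walk therefore reaches a good cell with high probability within $\mathrm{poly}(n,1/\gamma)\,e^{4\beta}$ steps. This proves part 1.

For part 2, split the targets into at most $\lfloor1/(4\alpha)\rfloor$ blocks of size $O(\alpha n+1)$. Some block has optimum at least $4\alpha\,\mathrm{opt}(w)$. Apply part 1 to each block with $\gamma=1/6$, and note that $\frac12(5/6)^3>1/4$. ∎

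### A Matching Lower Bound

Let $k=\lfloor\alpha\epsilon n/4\rfloor$. Let $R$ contain each target independently with probability $\epsilon/2$, and take $\mathcal E=\mathcal E(k,R)$ and $w=\mathbf 1$. For a fixed set $S$, Markov's inequality applied to $2^{|S\cap R|}$ gives

$$\Pr\big[|S\cap R|>k+\epsilon|S|\big]\le e^{\epsilon|S|/2}\,2^{-k-\epsilon|S|}\le2^{-k}.$$

Define *default* answers that do not depend on $R$. A set is declared feasible if its size is at most $k$. A Cover query $x\in[0,1]^n$ with $\|x\|_1\le k/(1-\epsilon)$ receives the comb sample of $(1-\epsilon)x$. Every other Cover query receives the empty strategy. The oracle gives the default answer whenever that answer is correct.

Fix the algorithm's coins, and consider its run on default answers, with $T$ queries. By Lemma 5.2, each default Cover answer is wrong with probability at most $n2^{-k}$. A fixed set of size more than $k$, whether queried or output, is feasible with probability at most $2^{-k}$. So the real run outputs a feasible set of size more than $k$ with probability at most $(T+1)n2^{-k}$.

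By the Chernoff bound, $\alpha|R|>k$ except with probability $e^{-\epsilon n/16}<1/6$. Success with probability $2/3$ therefore requires $(T+1)n2^{-k}\ge1/2$. ∎

## 7 Consequences

**Corollary 7.1.** *Consider the six problems of Theorems 4.1 and 4.2.*

1. *Over any family, if one of them has a randomized FPTAS, then all do.*
2. *Unless NP = RP, there is a testable family over which Cover, Maximin and Stackelberg have a PTAS, while DBR, Minimax and Nash have no polynomial-time $n^{-1+\delta}$-approximation.*

*Proof.* For part 1, combine Section 4 with part 1 of Theorem 6.1 at $\epsilon=\gamma/n$. For part 2, use Theorem 5.1(a). If the requested error is below $n^{-\kappa}$, then $n$ is bounded in terms of that error, and we can enumerate $\mathcal E$. ∎

Since $\|w\|_1\le n\,\mathrm{opt}(w)$, Proposition 4.3 also turns any $\mathrm{poly}(n,1/\epsilon)$-time algorithm for additive $\epsilon$-equilibria of zero-sum games into an FPTAS for DBR. This is the specific converse asked for in [Xu16].

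Theorem 4.1 transfers approximation thresholds unchanged. For example, suppose identical resources choose schedules from a given list. Then $1-1/e$ is the best polynomial-time ratio for Minimax and Nash unless P = NP, because it is the best ratio for maximum coverage [Fei98]. Theorem 5.1 rules out any such general transfer for commitment. Even extreme inapproximability of DBR does not show that near-optimal patrols are hard to compute.

Finally, read the targets as agents and the sets in $\mathcal E$ as groups that can be served together. Then Maximin asks for an egalitarian lottery, and DBR asks for maximum weighted utilitarian welfare. The approximation-preserving reduction from the former to the latter [KS20, HAHS25] therefore has no general converse unless NP = RP.

## 8 Conclusions and Discussions

Approximate security games are governed by two combinatorial problems. Equilibrium is equivalent to optimizing over $\mathcal E$, and commitment is equivalent to implementing points of its convex hull. The two agree at very high accuracy, but at error $n^{-\Omega(1)}$ they can be almost as far apart as possible.

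Two questions remain. First, our oracle bound is tight along the whole trade-off, but our hardness results under NP ≠ RP approach it only at its two ends. Is there, for every $a\in(0,1)$, a testable family on which $(1-n^{-a})$-Cover is easy and $n^{-1+a+\delta}$-DBR is hard? Second, our separation for independent sets uses a random model and the planted clique conjecture. It would be valuable to find a deployed scheduling model in which commitment has a strictly better worst-case ratio than best response.
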